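\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short uniqueness proof for the Fredholm representation of Brownian stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Christensen and Fischer showed that the boundary of a one-sided discounted stopping problem
\[
   V(t,x)=\sup_{t\le\tau\le0}\e_{(t,x)}[e^{-r\tau}h(W_\tau)]
\]
for Brownian motion is characterized by an integral equation of Fredholm type. We give a short proof of this theorem. The Fredholm integral of a candidate boundary is the Laplace transform of a heat potential along a straight line. For a solution, this potential therefore vanishes on the candidate's whole stopping set, and a single stopping time then compares the candidate with the optimal boundary. The proof also covers candidates of linear growth and nonnegative candidates that are not monotone.
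\end{abstract}

\section{Introduction}
Let $W$ be a one-dimensional standard Brownian motion, let $r\ge0$, and put $g(t,x)=e^{-rt}h(x)$ for a payoff function $h$. We are concerned with the stopping problem
\begin{equation}\label{eq:sp}
   V(t,x)=\sup_{t\le\tau\le0}\e_{(t,x)}[g(\tau,W_\tau)],\qquad t\le0,
\end{equation}
in the case where it is optimal to stop as soon as $W$ reaches a curve $b$ from below. This curve is rarely known explicitly. It is usually described by a nonlinear Volterra equation, whose uniqueness theory is due to Jacka \cite{J} and Peskir \cite{P}; see also \cite{PS}.

Christensen and Fischer \cite{CF} found another description. With $\tilde h=rh-\frac12h''$, the function $\beta=b$ solves the Fredholm type equation
\begin{equation}\label{eq:F}
   \int_{-\infty}^0\int_{-\infty}^{\beta(s)}e^{cy+\left(\frac{c^2}{2}-r\right)s}\,\tilde h(y)\dd y\dd s=0
\end{equation}
for all large $c$. Their main theorem \cite[Section 4]{CF} says that $b$ is the only continuous monotone solution. Its proof builds on work of Bruni and Koch \cite{BK} on Gaussian mixtures. It consists of an asymptotic analysis as $c\to\infty$, an induction showing that two solutions have the same mixed moments, and an approximation by Laguerre functions. The delicate point is an exchange of two limits at the last time up to which the two boundaries differ, near which they may cross infinitely often. The same scheme is applied to first passage times in \cite{CFH}. We know of no other proof of the theorem.

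The purpose of this note is to give a proof that needs no asymptotics, moments or approximation, and in which the number of crossings plays no role. Its tools are the uniqueness theorem for Laplace transforms, the identity theorem for analytic functions and the strong Markov property.

Section \ref{sec:2} fixes the setting, and the theorem is proved in Section \ref{sec:u}, see Theorem \ref{th:main}. The proof in \cite{CF} treats bounded candidates $\beta$, and we allow linear growth. Appendix \ref{sec:app}, which the proof does not use, shows that the theorem is false without some restriction on the growth.

\section{Fredholm representation}\label{sec:2}
In this section we recall the framework of \cite[Section 2]{CF} and write both integral equations in a common notation.

\subsection{The stopping problem}
Put $k(s,y)=e^{-rs}\tilde h(y)$. The continuation set is
\[
   C=\{(t,x)\mid t<0,\ V(t,x)>g(t,x)\},
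\]
and the stopping set $S$ is its complement in $(-\infty,0]\times\rr$. As in \cite{CF}, we take the following standard facts as part of the setting. The set $S$ is closed, the first entrance time $\tau^*$ of $(s,W_s)$ into $S$ is optimal, and Dynkin's formula
\begin{equation}\label{eq:dynkin}
   g(t,x)=\e_{(t,x)}\Big[g(\tau,W_\tau)+\int_t^\tau k(s,W_s)\dd s\Big]
\end{equation}
holds for stopping times $t\le\tau\le0$. The origin is placed at the point where $\tilde h$ changes sign.

\subsection{The two integral equations}
Let $p(v,z)=(2\pi v)^{-1/2}e^{-z^2/(2v)}$ for $v>0$, and let $p(v,z)=0$ for $v\le0$. The \emph{potential} of a Borel set $A\subset(-\infty,0)\times\rr$ is
\[
   u_A(t,x)=\int_A p(s-t,x-y)\,k(s,y)\dd(s,y)
   =\e_{(t,x)}\Big[\int_t^0(\ind_Ak)(s,W_s)\dd s\Big].
\]
In particular $u_A(0,\cdot)=0$. If the integral converges absolutely, the strong Markov property gives
\begin{equation}\label{eq:markov}
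   u_A(t,x)=\e_{(t,x)}\Big[\int_t^\tau(\ind_Ak)(s,W_s)\dd s+u_A(\tau,W_\tau)\Big].
\end{equation}
The Volterra equation of the stopping problem is
\begin{equation}\label{eq:V}
   u_C=0\quad\text{on }S.
\end{equation}

By a \emph{candidate} we mean a continuous function $\beta:(-\infty,0]\to\rr$ such that
\begin{equation}\label{eq:growth}
   \beta(t)\le a_0-mt\qquad\text{for all }t\le0
\end{equation}
with some constants $a_0\in\rr$ and $m\ge0$. For bounded $\beta$ one can take $m=0$. We associate with $\beta$ the open set
\[
   D=\{(s,y)\mid s<0,\ y<\beta(s)\}.
\]
Equation \eqref{eq:F} then reads $\int_De^{cy+c^2s/2}k(s,y)\dd(s,y)=0$. It is understood to include the absolute convergence of the integral.

\section{Uniqueness}\label{sec:u}
We work under the following hypotheses.

\begin{assumptions}\label{as}~
\begin{enumerate}
\item[(A1)] The function $\tilde h$ is locally integrable, negative a.e.\ on $(-\infty,0)$ and positive a.e.\ on $(0,\infty)$.
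\item[(A2)] $\int_{-\infty}^0e^{c_0y}|\tilde h(y)|\dd y<\infty$ for some $c_0\in\rr$.
\item[(A3)] $C=\{(t,x)\mid t<0,\ x<b(t)\}$ for a nonincreasing $b:(-\infty,0)\to[0,\infty)$.
\item[(A4)] The Volterra equation \eqref{eq:V} holds.
\end{enumerate}
\end{assumptions}

These are the assumptions of \cite[Section 4]{CF}, with the normalization of \cite[Section 2.2]{CF} written out. There, in addition, $r>0$ and $b$ is bounded.

We note two immediate consequences. First, completing the square gives
\[
   p(s-t,x-y)\le(2\pi(s-t))^{-1/2}\,e^{c_0(y-x)+c_0^2(s-t)/2}\qquad(s>t).
\]
By (A2) and dominated convergence, $u_C$ and $u_D$ therefore converge absolutely and are continuous in $x$. Second, \eqref{eq:markov}, \eqref{eq:V} and \eqref{eq:dynkin} with $\tau=\tau^*$ give
\begin{equation}\label{eq:sign}
   u_C(t,x)=\e_{(t,x)}\Big[\int_t^{\tau^*}k(s,W_s)\dd s\Big]=g(t,x)-V(t,x)\le0 .
\end{equation}

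\noindent The proof has two parts.
\begin{enumerate}
\item If $\beta$ solves \eqref{eq:F}, then $u_D=0$ outside $D$ (Lemmas \ref{lem:an} and \ref{lem:FV}).
\item Stopping on entrance into $C\setminus D$ shows that $D\subset C$, and then $D=C$ by positivity (Theorem \ref{th:main}).
\end{enumerate}

\begin{remark}
Both parts have precedents. For the linear problem of finding a first passage distribution, Jaimungal, Kreinin and Valov \cite{JKV} showed that the Fredholm and Volterra equations are equivalent for a class of boundaries. The second part is a shortened form of the comparison arguments of Jacka \cite{J} and Peskir \cite{P}, and we follow Christensen and Salminen \cite[Section 3.4]{CS} in basing it on \eqref{eq:markov}. The four steps of their version are replaced here by one stopping time. Continuing an exterior potential analytically and then comparing it with the solution of an obstacle problem is also familiar from the theory of quadrature domains, see \cite{S}.
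\end{remark}

The first lemma is the usual regularity of a heat potential away from its source.

\begin{lemma}\label{lem:an}
On $\{(t,x)\mid t<0,\ x>\beta(t)\}$ the function $u_D$ is continuous, and it is real analytic in $x$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)$ in this set. Choose $0<\delta<|t_0|/2$ such that $\beta(s)<x_0-3\delta$ whenever $|s-t_0|\le2\delta$. Let $|t-t_0|<\delta$, let $x\in\mathbb C$ with $|x-x_0|<\delta$, and let $(s,y)\in D$ with $s>t$. For $v=s-t$ and $\xi=\operatorname{Re}x-y$ we have
\[
   |p(v,x-y)|\le(2\pi v)^{-1/2}e^{-(\xi^2-\delta^2)/(2v)} .
\]
Here $v\le|t_0|+\delta$, and $v>\delta$ or $\xi>2\delta$. In either case the right-hand side is at most $Ke^{-\xi^2/K}\le K'e^{c_0y}$, with constants independent of $t,x,s,y$. By (A2), dominated convergence and Morera's theorem apply.
\end{proof}

The next lemma turns the Fredholm equation into a Volterra equation. We use the uniqueness theorem for Laplace transforms in the following form, see \cite[Chapter II]{W}: if $f$ is continuous on $(-\infty,0)$ and $\int_{-\infty}^0e^{\lambda t}f(t)\dd t$ converges absolutely and vanishes for all large $\lambda$, then $f=0$.

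\begin{lemma}\label{lem:FV}
If a candidate $\beta$ solves \eqref{eq:F} for all $c>N$, then $u_D=0$ outside $D$.
\end{lemma}

\begin{proof}
Let $a>a_0$ and $c>\max(N,m)$. By \eqref{eq:growth}, the line $\ell(t)=a-mt$ lies strictly above $\beta$. For $(s,y)\in D$ and $t<s$, put $z=\ell(s)-y>0$ and $v=s-t$. Completing the square,
\[
   e^{c\ell(t)+c^2t/2}\,p(s-t,\ell(t)-y)=e^{cy+c^2s/2}\,p\big(v,z-(c-m)v\big).
\]
For $z,\mu>0$ we have
\[
   \int_0^\infty p(v,z-\mu v)\dd v=e^{\mu z}\int_0^\infty e^{-\mu^2v/2}p(v,z)\dd v=\frac1\mu .
\]
Integrating over $t$, and then against $k$ over $D$, we obtain
\begin{equation}\label{eq:laplace}
   e^{ca}\int_{-\infty}^0e^{\left(\frac{c^2}{2}-cm\right)t}\,u_D(t,\ell(t))\dd t
   =\frac1{c-m}\int_De^{cy+c^2s/2}k(s,y)\dd(s,y).
\end{equation}
The same computation with $|k|$ justifies the use of Fubini's theorem.

The right-hand side of \eqref{eq:laplace} is zero. So the Laplace transform of the continuous function $t\mapsto u_D(t,\ell(t))$ vanishes on a half-line, and hence this function vanishes. As $a>a_0$ was arbitrary, $u_D(t,x)=0$ for all $x>a_0-mt$. This extends to $x>\beta(t)$ by analyticity and to $x=\beta(t)$ by continuity in $x$.
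\end{proof}

\noindent We come to the uniqueness theorem.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as} hold, and let $\beta$ be a candidate that is monotone or nonnegative. If there is $N\in\rr$ such that $\beta$ solves \eqref{eq:F} for all $c>N$, then $\beta=b$ on $(-\infty,0)$.
\end{theorem}

\begin{proof}
Put $w=u_D-u_C$. By Lemma \ref{lem:FV}, \eqref{eq:sign} and \eqref{eq:V},
\[
   w\ge0\ \text{ outside }D,\qquad w=0\ \text{ outside }C\cup D .
\]

We first show that $\beta\le b$. Suppose that $\beta(t)>b(t)$ for some $t<0$, and start the process at time $t$ in $x=\beta(t)$. Let $\tau$ be its first entrance time into $C\setminus D$, with $\tau=0$ if it never enters. Since $D$ is open, $(\tau,W_\tau)\notin D$, so $w(\tau,W_\tau)\ge0$. Before $\tau$ we have $\ind_D-\ind_C=\ind_{D\setminus C}$ along the path. Thus \eqref{eq:markov} gives
\begin{equation}\label{eq:stop}
   0=w(t,x)\ge\e_{(t,x)}\Big[\int_t^\tau(\ind_{D\setminus C}\,k)(s,W_s)\dd s\Big].
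\end{equation}
But $k>0$ a.e.\ on $D\setminus C$, and this makes the right-hand side positive. Indeed, choose $b(t)<y_1<y_2$ and $0<\varepsilon<|t|$ with $\beta>y_2$ on $[t,t+\varepsilon]$. As $b$ is nonincreasing, the process cannot enter $C$ before $W$ hits $y_1$. So the expectation is at least
\[
   \int_t^{t+\varepsilon}\int_{y_1}^{y_2}q(s-t,x,y)\,k(s,y)\dd y\dd s>0,
\]
where $q>0$ is the transition density of Brownian motion killed at $y_1$. This contradiction shows that $D\subset C$.

Now suppose that $\beta\ge0$ on an interval $(t,0)$. Then $k>0$ a.e.\ on the part of $C\setminus D$ after time $t$, whereas
\[
   u_{C\setminus D}(t,b(t))=-w(t,b(t))=0 .
\]
So this part is a null set, that is, $\beta=b$ a.e.\ on $(t,0)$. Since $\beta$ is continuous and $b$ is monotone, $\beta=b$ everywhere on $(t,0)$. This proves the theorem for nonnegative $\beta$.

It remains to check that a monotone solution is nonnegative. It takes a positive value in every interval $(t,0)$, since otherwise $u_D(t,\cdot)<0$ by (A1), contrary to Lemma \ref{lem:FV}. If $\beta$ is nonincreasing, it follows that $\beta>0$ on $(-\infty,0)$. If $\beta$ is nondecreasing, then $\{\beta>0\}$ is an interval $(t_0,0]$. On $(t_0,0)$ we have shown that $\beta$ equals the nonincreasing function $b$. So $\beta$ is a positive constant there, and continuity forces $t_0=-\infty$.
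\end{proof}

\begin{remark}\label{rem:compl}
We add three complements.
\begin{itemize}
\item If $b$ is bounded, the computation leading to \eqref{eq:laplace} applies with $C$ in place of $D$, with $m=0$, $a>\sup b$ and $c>\max(c_0,\sqrt{2r})$. The left-hand side vanishes by \eqref{eq:V}. So the same identity also proves that $b$ solves \eqref{eq:F}.

\item As in \cite{CF}, $\tilde h$ may be a signed Radon measure. Replace (A1) by the condition that $\tilde h$ is positive with full support on $(0,\infty)$. If $\tilde h(\{0\})<0$, assume also that $b,\beta>0$ on $(-\infty,0)$. Then the proof for nonnegative $\beta$ is unchanged, provided that $\int_t^\tau(\ind_Ak)(s,W_s)\dd s$ is read as
\[
   \int_\rr\int_t^\tau\ind_A(s,y)e^{-rs}\dd L^y_s\ \tilde h(\mathrm dy),
\]
where $L^y$ is the local time of $W$ at $y$.

\item Suppose that $b$ is bounded, and that $b$ and a continuous monotone $\beta$ both solve \eqref{eq:F} for \emph{all} $c>\sqrt{2r}$. Then \eqref{eq:growth} is automatic. Otherwise $\beta\ge1+\sup b$ on some interval $(-\infty,t_1)$. Subtract the two equations and let $c\searrow\sqrt{2r}$. The integral over $s\ge t_1$ stays bounded, while the integral over $s<t_1$ tends to $+\infty$, a contradiction.
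\end{itemize}
\end{remark}

\section{Conclusion}
Identity \eqref{eq:laplace} shows that the Fredholm equation is the Laplace transform of the Volterra equation along a line in the stopping set. By analyticity, nothing is lost in passing to such lines, and uniqueness reduces to the inequality \eqref{eq:stop}.

The argument of \cite{CF} is purely analytic and compares two arbitrary boundaries with the same Fredholm integrals. Ours uses, through \eqref{eq:sign}, that one of the two is optimal. This is the situation of the uniqueness theorem, and we make no claim about other pairs.

\appendix
\section{An unbounded solution}\label{sec:app}
If \eqref{eq:F} is required only for large $c$, the growth condition on $\beta$ cannot be dropped.

\begin{example}
Let $r=1$. We construct a payoff $h\in C^2$ that satisfies Assumptions \ref{as} with bounded $b$, and an unbounded, continuous, nonincreasing $\beta\ge0$ that solves \eqref{eq:F} for all $c\ge2$.

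For the payoff $h(x)=x$ we have $\tilde h(y)=y$, and the assumptions hold with $b\le1/\sqrt2$; this is the standard example of \cite[Section 5]{CF}. We change $\tilde h$ on $(1,\infty)$ so that it remains continuous, and is bounded and a.e.\ positive there. The corresponding payoff is $h(x)=\e_x\int_0^\infty e^{-s}\tilde h(W_s)\dd s$. Let $C$ and $u_C$ belong to the original problem. The new $k$ agrees with the old one on $C$ and is nonnegative elsewhere, so for every stopping time $\tau$
\[
   -\e_{(t,x)}\int_t^\tau k(s,W_s)\dd s\le\e_{(t,x)}[u_C(\tau,W_\tau)]-u_C(t,x)\le-u_C(t,x),
\]
with equality for $\tau^*$. Hence $V-g$ and $b$ are unchanged.

Let $T:(0,\infty)\to(0,\infty)$ be strictly increasing and unbounded. Then $\beta(t)=\inf\{y>0\mid T(y)\ge-t\}$ is continuous, nonincreasing and unbounded, and \eqref{eq:F} becomes
\begin{equation}\label{eq:T}
   \int_0^\infty e^{cy-\left(\frac{c^2}{2}-1\right)T(y)}\,\tilde h(y)\dd y=\frac1{c^2}.
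\end{equation}
We define $T$ and $\tilde h$ successively on intervals $(0,y_n]$. Let $\delta_n(c)$ be $c^{-2}$ minus the integral in \eqref{eq:T} taken over $(0,y_n]$. We keep $\inf_{c\ge2}c^2\delta_n(c)>0$ throughout. To start, take $y_1=2$, $\tilde h(y)=2-y$ on $[1,2]$, and $T(y)=\sigma+y$ with $\sigma$ large.

Given $\delta_n$, choose a continuous $\theta\ge0$ with compact support in $(1,n+3)$ such that $\theta\le\delta_n/2$ on $[2,\infty)$, with equality on $[2,n+2]$. For $\sigma>\max(y_n,T(y_n))$ and $\varepsilon\ge0$, put $y_{n+1}=(n+3)\sigma$, and on $(y_n,y_{n+1}]$ let
\begin{align*}
   T(y)&=\sigma+\varepsilon(y-y_n),\\
   \tilde h(y)&=e^{-\sigma}p(\sigma,y)\,\theta(y/\sigma)+\varepsilon(y-y_n)(y_{n+1}-y).
\end{align*}
Denote the contribution of this interval to \eqref{eq:T} by $\psi(c)$, and use the norm $\|f\|=\sup_{c\ge2}c^2|f(c)|$. For $\varepsilon=0$ we have $\psi(c)=\e[\theta(c+Z/\sqrt\sigma)]$ with $Z$ standard normal, so $\|\psi-\theta\|\to0$ as $\sigma\to\infty$. For fixed $\sigma$, the function $\psi$ depends continuously on $\varepsilon$ in this norm, because $c^4e^{cy_{n+1}-c^2\sigma/4}$ is bounded. We can therefore choose first $\sigma$ and then $\varepsilon>0$ so that $\tilde h\le1$ on the new interval and $|\psi-\theta|\le\delta_n/4$ on $[2,\infty)$. It follows that $\delta_{n+1}=\delta_n-\psi$ satisfies
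\[
   \delta_{n+1}\ge\tfrac14\delta_n\ \text{ on }[2,\infty),\qquad
   \delta_{n+1}\le\tfrac34\delta_n\ \text{ on }[2,n+2].
\]
Thus the construction continues, $y_n$ and $T(y_n)$ tend to infinity, and $\delta_n(c)\to0$ for every $c\ge2$. This is \eqref{eq:T}.
\end{example}

\end{document}
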